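\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bdy}{{\partial\mathcal K}}
\newcommand{\cd}{\,\cdot\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Elastic waves in exterior domains]
{A short proof of global existence for elastic waves with a null structure
in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Metcalfe and Thomases that small
disturbances of a homogeneous, isotropic, hyperelastic medium outside a
nontrapping obstacle exist for all time under the null condition. The proof uses
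no scaling vector field, no weighted space-time $L^2$ estimates, and no
Klainerman--Sideris estimates. It combines one rough energy bound, interpolation,
and the formulas of Stokes and d'Alembert. It also requires less decay of the data.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the global existence theorem
of Metcalfe and Thomases \cite{MT} for small elastic waves outside a nontrapping
obstacle. As in that article, the material is homogeneous, isotropic, and
hyperelastic, it is clamped along the obstacle, and it satisfies the null condition.

When there is no obstacle, small solutions may blow up \cite{J84}, they exist almost
globally \cite{J88,KS}, and they are global under the null condition \cite{Agemi,Si}.
Another proof of the last result is in \cite{ZP}. Almost global existence outside a
star-shaped obstacle is due to \cite{Met}.

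For systems of wave equations in exterior domains, the corresponding global results
were obtained in \cite{KSS1,MS1,MNS}, and simpler proofs were found in
\cite{MS2,KK,LNS}. Those arguments treat systems whose linear part is diagonal. In
elasticity the pressure and shear waves are coupled by the boundary condition, and
the only earlier proof that we know of is that of \cite{MT}. It propagates six bounds
containing up to three occurrences of the scaling vector field. It uses the
space-time estimates of \cite{KSS2}, exterior versions of the estimates of
\cite{KS,Si}, a boundary term estimate, and an induction on both the number of
derivatives and the number of scaling fields.

We shall need none of these, and we shall propagate a single pointwise quantity. The
argument rests on two observations. The first is that the highest energy does not
have to grow slowly. It is enough that it grow like a fixed power of $t$, because
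interpolation then turns a loss of a few derivatives into a loss of a small power of
$t+|x|$. The errors created by the obstacle may therefore be estimated in the crudest
way. The second is that this small power can be recovered by a one dimensional
computation. Along each ray, $|x|\,\nabla\cdot u$ and $|x|\,\nabla\times u$ solve wave
equations in $(t,|x|)$ whose right sides are radial derivatives, up to harmless errors.
D'Alembert's formula leaves only integrals over characteristics, and the null
condition removes the one term for which such an integral diverges.

The closest earlier argument is that of Katayama and Kubo \cite{KK}, who avoided the
scaling field and the space-time estimates for wave equations by using weighted
pointwise bounds and integration along radial characteristics. We follow that general
plan. Lemma \ref{lem.free} and Proposition \ref{prop.ext} below are elastic versions
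of estimates from \cite{KY,KK}, proved with the radial majorants of \cite{J79} and the
cutoff method of \cite{ST}. Interpolation between a decaying low norm and a growing
high norm is an old device; see, e.g., \cite{Kl}. The use of the divergence and curl in
this problem goes back at least to \cite{Agemi}, and our treatment of the null
condition by radial projections follows \cite{Si}.

The nontrapping assumption enters only through Yamamoto's theorem \cite{Y} on the decay
of local energy for the linear equation. Besides this, we take for granted only local
existence, elliptic regularity, and the classical solution formulas.

We now describe the problem. Let $\K\subset\R^3$ be a compact, nontrapping obstacle
with smooth boundary, normalized so that $0\in\K\subset\{|x|<1\}$, and let
$\D=\R^3\setminus\K$ be the exterior domain. For constants $c_1>c_2>0$, set
\[
L=\partial_t^2-A,\qquad Au=c_2^2\Delta u+(c_1^2-c_2^2)\nabla(\nabla\cdot u).
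\]
With repeated indices summed from $1$ to $3$, the displacement $u=(u^1,u^2,u^3)$ solves
\begin{equation}\label{main}
\begin{cases}
(Lu)^I=Q^I:=\partial_l(B^{IJK}_{lmn}\partial_mu^J\partial_nu^K),
 \quad (t,x)\in\R_+\times\D,\\
u|_\bdy=0,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
The real constants $B^{IJK}_{lmn}$ have the symmetries
\begin{equation}\label{symmetry}
B^{IJK}_{lmn}=B^{JIK}_{mln}=B^{IKJ}_{lnm},
\end{equation}
and the null condition is
\begin{equation}\label{null.1}
B^{IJK}_{lmn}\xi_I\xi_J\xi_K\xi_l\xi_m\xi_n=0,\qquad \xi\in S^2.
\end{equation}

Isotropy will be used only through its known consequence (see \cite{Si})
\begin{equation}\label{null.2}
B^{IJK}_{lmn}\theta_I\theta_J\theta_K\xi_l\xi_m\xi_n=0,\qquad
\xi\in S^2,\quad\theta\perp\xi.
\end{equation}
Indeed, for an isotropic medium the cubic form $B^{IJK}_{lmn}X^I_lX^J_mX^K_n$ is
unchanged when the matrix $X$ is conjugated by a rotation, and the rotation by $\pi$
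about $\xi$ takes $\theta\otimes\xi$ to its negative.\footnote{Isotropy is a standing
assumption in \cite{MT}, though it is not repeated in the statement of the theorem
there. It is \eqref{null.2} that removes the self-interaction of shear waves from the
null form estimate of that paper. We show in the appendix that \eqref{symmetry} and
\eqref{null.1} by themselves would not suffice.}

The equation determines each $\partial_t^ju(0,\cd)$ from $f$ and $g$. The data are
compatible to infinite order if all of these functions vanish on $\bdy$. The following
result contains Theorem 1.1 of \cite{MT}.

\begin{theorem}\label{thm.main}
Let $\K$ be as above. Assume \eqref{symmetry} and \eqref{null.1}, and assume that the
medium is isotropic or, more generally, that \eqref{null.2} holds. Then there is an
$\eps_0>0$ with the following property. If $f,g\in C^\infty(\overline\D)$ are
compatible to infinite order and
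\begin{equation}\label{data.1}
\sum_{|\alpha|\le N}\|\la x\ra^{|\alpha|}\nabla^\alpha f\|_2
+\sum_{|\alpha|\le N-1}\|\la x\ra^{|\alpha|+1}\nabla^\alpha g\|_2\le\eps\le\eps_0
\end{equation}
with $N=103$, then \eqref{main} has a unique solution
$u\in C^\infty([0,\infty)\times\overline\D)$. The same is true if \eqref{data.1} is
replaced by
\begin{equation}\label{data.2}
\sup_{\D}\sum_{|\alpha|+|\beta|\le100}
\Bigl(\la x\ra|\nabla^\alpha\Omega^\beta f|
+\la x\ra^2|\nabla^\alpha\Omega^\beta(\nabla f,g)|\Bigr)\le\eps\le\eps_0,
\end{equation}
where $\Omega=x\times\nabla$ and $\la x\ra=(1+|x|^2)^{1/2}$.
\end{theorem}

The rest of this section fixes notation. Section 2 contains the $L^2$ estimates.
In Section 3 we prove pointwise bounds for solutions of the linear equation and for
their divergence and curl. Section 4 contains the interpolation inequality and the
estimate of the null form, and Theorem \ref{thm.main} is proved in Section 5. The
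appendix is not used in the proof.

\subsection{Notation}
We write $x=r\omega$ with $\omega\in S^2$, $\partial=(\partial_t,\nabla)$,
$h'=\partial h$, $\D_R=\D\cap\{r<R\}$, and $S_T=[0,T]\times\overline\D$. Functions in
$C_c^\infty(S_T)$ are smooth up to the boundary and vanish for large $r$. The constants
implicit in $\lesssim$ and $\approx$ never depend on $T$, on $\eps$, or on the size of a
support. We fix a smooth radial function $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$
for $r\ge2$.

Let $Z=\{\partial,\Omega\}$, acting on each component, and set
\[
|h|_m=\sum_{|\alpha|\le m}|Z^\alpha h|,\qquad
[h]_m=\sup_x\bigl(\la r\ra|h|_m+\la r\ra^2|h'|_m\bigr)(0,x).
\]
Reordering the fields, or commuting them with $\nabla$ or $\partial$, gives equivalent
quantities. So does replacing $Z$ by $\tilde Z=\{\partial,\tilde\Omega\}$, where
$\tilde\Omega_jh=\Omega_jh-e_j\times h$. The operators $\tilde Z$ commute with $L$.

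We have $\nabla=\omega\partial_r+r^{-1}D$, where $D=-\omega\times\Omega$ acts on the
sphere. Hence, for $r\ge1$ and $a\in C^\infty(S^2)$,
\begin{equation}\label{polar}
|h|_m\approx\sum_{i+j+|\beta|\le m}|\partial_t^i\partial_r^j\Omega^\beta h|,
\qquad |r^pa(\omega)h|_m\lesssim r^p|h|_m.
\end{equation}

Throughout, $\{\kappa,\kappa'\}=\{1,2\}$. For a vector field $X$, let
\begin{align*}
d_1X&=\nabla\cdot X, & n_1X&=\omega\cdot X, & \T_1X&=D\cdot X, & P_1X&=\omega\,n_1X,\\
d_2X&=\nabla\times X, & n_2X&=\omega\times X, & \T_2X&=D\times X,
& P_2X&=-\omega\times n_2X.
\end{align*}
Then $P_1$ and $P_2=I-P_1$ are the radial and transverse projections,
$n_\kappa=n_\kappa P_\kappa$, and
\begin{equation}\label{d.polar}
r^pd_\kappa X=\partial_r(r^pn_\kappa X)+r^{p-1}(\T_\kappa-p\,n_\kappa)X.
\end{equation}

Finally, with $c_0=0$, we define the weights
\[
\tau=2+t+r,\qquad \sigma_\mu=\la r-c_\mu t\ra,\qquad w_\mu=\sigma_\mu^{-3/5}
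\quad(\mu=0,1,2),\qquad w=w_1+w_2,
\]
\[
\Phi=\frac{w_0^2+w_1^2+w_2^2}{\la r\ra\,\tau},\qquad
\Psi=\begin{cases}\tau^{-1},& r\le c_2t/2,\\ \tau^{-1}\log\tau,& r>c_2t/2.\end{cases}
\]
Note that $\Phi\approx\Psi\approx(1+t)^{-1}$ for $r\le2$. Since
$\tau\approx\sigma_0+\sigma_\kappa$, we also have
\begin{equation}\label{weights}
\tau^{-3/5}\lesssim w_\kappa,\qquad
\la r\ra^{-1}w_\kappa^2\lesssim\tau^{-1}(w_0^2+w_\kappa^2),\qquad
\la r\ra^{-2}w^2\lesssim\Phi.
\end{equation}

\section{Energy estimates}

\subsection{Local energy decay}
The geometry of $\K$ is used only in the following linear result of \cite{Y}.

\begin{theorem}\label{thm.Y}
Let $\K$ be as above. There is a $c>0$ so that every finite energy solution of $Lz=0$,
$z|_\bdy=0$ whose Cauchy data are supported in $\{r<10\}$ satisfies
\[
\|z'(t,\cd)\|_{L^2(\D_{10})}\lesssim e^{-ct}\|z'(0,\cd)\|_2,\qquad t\ge0.
\]
\end{theorem}

As usual, spatial derivatives will be recovered from time derivatives by elliptic
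regularity.

\begin{lemma}\label{lem.ell}
Let $h\in C_c^\infty(S_T)$ vanish on $\bdy$, and let $(R,R')$ be $(2,10)$ or
$(\infty,\infty)$. Then, at each time,
\begin{equation}\label{ell}
\sum_{|\alpha|\le m}\|\partial^\alpha h'\|_{L^2(\D_R)}\lesssim
\sum_{j\le m}\|\partial_t^jh'\|_{L^2(\D_{R'})}
+\sum_{|\alpha|\le m-1}\|\partial^\alpha Lh\|_2.
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem.ell}:}
The operator $-A$ is strongly elliptic. Regularity for its Dirichlet problem
\cite[Chapter 4]{Mc} and Poincar\'e's inequality give, for $\phi|_\bdy=0$, $i\ge1$, and
$2\le\rho<\rho'<\infty$,
\[
\|\nabla\phi\|_{H^i(\D_\rho)}\lesssim
\|A\phi\|_{H^{i-1}(\D_{\rho'})}+\|\nabla\phi\|_{L^2(\D_{\rho'})}.
\]
This also holds with $\rho=\rho'=\infty$, since
$\|\nabla^2(\chi\phi)\|_{H^{i-1}}\lesssim\|A(\chi\phi)\|_{H^{i-1}}$ by Plancherel's
theorem. Take $\phi=\partial_t^jh$ with $i+j\le m$. As
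$A\phi=\partial_t^{j+2}h-\partial_t^jLh$, induction on $i$ gives \eqref{ell}.\qed

\begin{lemma}\label{lem.local}
Let $z\in C_c^\infty(S_T)$ vanish on $\bdy$, and suppose that $Lz$ and the Cauchy data
of $z$ are supported in $\{r\le2\}$. If $m\ge1$, $[z]_m\le1$, and
$|Lz|_m\le(1+t)^{-1}$, then
\[
|z|_{m-1}\lesssim(1+t)^{-1}\qquad\text{for } r\le2.
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem.local}:}
Each $\partial_t^jz$ satisfies the same boundary and support conditions as $z$. For
$j\le m$, Theorem \ref{thm.Y} and Duhamel's principle give
\[
\|\partial_t^jz'(t,\cd)\|_{L^2(\D_{10})}\lesssim
e^{-ct}+\int_0^t\frac{e^{-c(t-s)}}{1+s}\,ds\lesssim\frac1{1+t}.
\]
By \eqref{ell} and Poincar\'e's inequality, $\|\partial^\alpha z\|_{L^2(\D_2)}$ has the
same bound for $|\alpha|\le m+1$. Now use $H^2(\D_2)\subset L^\infty(\D_2)$.\qed

\subsection{A rough energy estimate}
The next proposition is our only energy estimate for the nonlinear equation. It does
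not use the null condition.

\begin{proposition}\label{prop.energy}
There is a $\delta>0$ so that, if $u\in C_c^\infty(S_T)$ solves \eqref{main} and
\begin{equation}\label{energy.hyp}
|\nabla u|_{50}\le\delta(1+t)^{-1}\quad\text{on } S_T,
\end{equation}
then $E(t)=\sum_{|\alpha|\le100}\|Z^\alpha u'(t,\cd)\|_2$ satisfies
\begin{equation}\label{energy}
\sup_x|u|_{99}(t,x)\lesssim E(t)\lesssim(1+t)^{5/4}[u]_{100},\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\noindent{\em Proof of Proposition \ref{prop.energy}:}
The first inequality is the Sobolev inequality
$\|h\|_{L^\infty(\D)}\lesssim\|\nabla h\|_{H^1(\D)}$ for functions of bounded support.
For the second, set
\[
\gamma^{IJ}_{lm}=2B^{IJK}_{lmn}\partial_nu^K,\qquad
(L_\gamma h)^I=(Lh)^I-\gamma^{IJ}_{lm}\partial_l\partial_mh^J.
\]
By \eqref{symmetry}, $L_\gamma u=0$ and $\gamma^{IJ}_{lm}=\gamma^{JI}_{ml}$. For small
$\delta$, the density
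\[
|\partial_th|^2+c_2^2|\nabla h|^2+(c_1^2-c_2^2)(\nabla\cdot h)^2
+\gamma^{IJ}_{lm}\partial_lh^I\partial_mh^J
\]
is comparable to $|h'|^2$. If $h\in C_c^\infty(S_T)$ vanishes on $\bdy$, pairing
$L_\gamma h$ with $\partial_th$ therefore gives
\begin{equation}\label{basic}
\|h'(t,\cd)\|_2\lesssim\|h'(0,\cd)\|_2
+\int_0^t\Bigl(\|L_\gamma h(s,\cd)\|_2+\frac{\delta}{1+s}\|h'(s,\cd)\|_2\Bigr)ds.
\end{equation}

Let $|\alpha|\le100$. The components of
$L_\gamma\tilde Z^\alpha u=\tilde Z^\alpha(\gamma\nabla^2u)-\gamma\nabla^2\tilde Z^\alpha u$
are linear combinations of products $(Z^\beta\nabla u)(Z^{\beta'}\nabla u)$ with
$|\beta|,|\beta'|\le100$ and $|\beta|+|\beta'|\le101$. In each product,
\eqref{energy.hyp} applies to one factor, and so
\begin{equation}\label{commuted}
\|L_\gamma\tilde Z^\alpha u(t,\cd)\|_2\lesssim\delta(1+t)^{-1}E(t).
\end{equation}
If $\tilde Z^\alpha=\partial_t^j$, no rotations occur, and $E$ may be replaced here by
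$E_0=\sum_{|\beta|\le100}\|\partial^\beta u'\|_2$.

In the same way, $\sum_{|\beta|\le99}\|\partial^\beta Lu\|_2\lesssim\delta E_0$. Thus
\eqref{ell} gives $E_0\lesssim\sum_{j\le100}\|\partial_t^ju'\|_2$. Applying
\eqref{basic} to $h=\partial_t^ju$ and using Gronwall's inequality, we find, for small
$\delta$,
\begin{equation}\label{E0}
E_0(t)\lesssim(1+t)^{C\delta}E_0(0)\le(1+t)^{1/4}E(0).
\end{equation}

Next we apply \eqref{basic} to $h=\chi\tilde Z^\alpha u$. The commutator
$[L_\gamma,\chi]$ has order one and is supported in $\{r\le2\}$, where the rotations have
bounded coefficients. By Poincar\'e's inequality for $u$ on $\D_2$,
\[
\|[L_\gamma,\chi]\tilde Z^\alpha u\|_2\lesssim E_0,\qquad
E\approx E_0+\sum_{|\alpha|\le100}\|(\chi\tilde Z^\alpha u)'\|_2.
\]
Hence \eqref{commuted} and \eqref{E0} give
\[
E(t)\lesssim(1+t)^{5/4}E(0)+\delta\int_0^t\frac{E(s)}{1+s}\,ds.
\]
The quantity $E_*=\sup_{t\le T}(1+t)^{-5/4}E(t)$ thus satisfies
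$E_*\lesssim E(0)+\delta E_*$. Since $\la r\ra^{-2}\in L^2(\R^3)$, we have
$E(0)\lesssim[u]_{100}$, and \eqref{energy} follows.\qed

\section{Pointwise estimates}

All of the estimates in this section are linear.

\subsection{Pointwise estimates in $\R^3$}
The solution of $Lv=0$ in $\R_+\times\R^3$ with data $(0,g)$ is given by Stokes' formula
(see \cite{J88}),
\begin{multline}\label{stokes}
U(t)g(x)=\frac t{4\pi}\int_{S^2}\Bigl[(y\otimes y)\,g(x+c_1ty)
+(I-y\otimes y)\,g(x+c_2ty)\\
+\int_{c_2}^{c_1}(3y\otimes y-I)\,g(x+cty)\,\frac{dc}c\Bigr]dS(y).
\end{multline}
We use only that it is a superposition of spherical means with bounded coefficients and
with speeds in $[c_2,c_1]$.

\begin{lemma}\label{lem.free}
Let $v\in C_c^\infty([0,T]\times\R^3)$ satisfy $[v]_m\le1$ and $|Lv|_m\le\Phi$. Then
$|v|_m\lesssim\Psi$.
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem.free}:}
As $\tilde Z$ commutes with $L$, we may take $m=0$. We may also assume $r,t>0$. Write
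\[
v(t)=\partial_t\bigl(U(t)v(0)\bigr)+U(t)\partial_tv(0)+\int_0^tU(t-s)Lv(s)\,ds,
\]
and recall that
\begin{equation}\label{means}
t\int_{S^2}\phi(|x+cty|)\,dS(y)=\frac{2\pi}{cr}\int_{|r-ct|}^{r+ct}\rho\,\phi(\rho)\,d\rho.
\end{equation}
By \eqref{stokes}, $|v(t,x)|$ is controlled by the supremum over $c\in[c_2,c_1]$ of
\[
\int_{S^2}\frac{dS(y)}{\la x+cty\ra}
+\frac1r\int_{|r-ct|}^{r+ct}\frac{d\lambda}{\la\lambda\ra}
+\frac1r\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}\rho\,\Phi(s,\rho)\,d\rho\,ds.
\]
The first term is at most $4\pi$ and, by \eqref{means}, at most $4\pi/\max(r,ct)$. It is
therefore $O(\tau^{-1})$.

In the third term we replace $\rho$ by the variable $\lambda=\rho+cs$, which lies in
$[|r-ct|,r+ct]$. Since
\[
\rho\,\Phi(s,\rho)\lesssim\la\lambda\ra^{-1}\sum_{\mu=0}^2\la\lambda-(c+c_\mu)s\ra^{-6/5},
\]
integrating in $s$ shows that the third term is controlled by the second.

The interval in the second term has length at most $2r$, so that term is at most
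$2\la r-ct\ra^{-1}$. This is $O(\tau^{-1})$ if $r\le\max(1,c_2t/2)$. Otherwise
$r\approx\tau$, and the term is $O(\tau^{-1}\log\tau)$.\qed

\subsection{Pointwise estimates in $\R^3\setminus\K$}
Outside the obstacle, the same bound holds with a loss of three derivatives.

\begin{proposition}\label{prop.ext}
Let $u\in C_c^\infty(S_T)$ vanish on $\bdy$. If $m\ge3$, $[u]_m\le1$, and
$|Lu|_m\le\Phi$, then $|u|_{m-3}\lesssim\Psi$.
\end{proposition}

\noindent{\em Proof of Proposition \ref{prop.ext}:}
Let $v$ solve $Lv=\chi Lu$ in $[0,T]\times\R^3$ with the Cauchy data of $\chi u$. The
equation shows that, at $t=0$, the derivatives of $v$ agree with those of $u$ for $r>2$,
and that those of order at most $m+1$ are $O(1)$ for $r\le2$. Thus $[v]_m\lesssim1$, and
$|v|_m\lesssim\Psi$ by Lemma \ref{lem.free}.

The function $z=u-\chi v$ vanishes on $\bdy$. Its Cauchy data and
\[
Lz=(1-\chi^2)Lu-[L,\chi]v
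\]
are supported in $\{r\le2\}$, and we have $[z]_{m-1}\lesssim1$ and
$|Lz|_{m-1}\lesssim(1+t)^{-1}$. Lemma \ref{lem.local} now gives
\[
|u|_{m-2}\lesssim|z|_{m-2}+|v|_{m-2}\lesssim(1+t)^{-1},\qquad r\le2.
\]
It follows that $L(\chi u)=\chi Lu+[L,\chi]u$ satisfies
$|L(\chi u)|_{m-3}\lesssim\Phi$. Applying Lemma \ref{lem.free} to $\chi u$ gives the
bound for $r\ge2$.\qed

\subsection{Estimates for the divergence and the curl}
The hypotheses of the next result allow a loss of $\tau^{1/3}$, but its conclusion has the
sharp decay $r^{-1}$ on the cone $r=c_\kappa t$. Set
\[
\Theta_\kappa=\la r\ra^{-1}\bigl(\tau^{-2/3}+\tau^{1/3}w_{\kappa'}w\bigr).
\]

\begin{proposition}\label{prop.divcurl}
Let $v\in C_c^\infty([0,T]\times\R^3)$ vanish for $r\le1$, let $F=Lv$, and fix
$\kappa\in\{1,2\}$. Suppose that
\begin{equation}\label{divcurl.hyp}
[v]_{m+1}\le1,\qquad|v|_{m+3}\le\tau^{-2/3},\qquad|F|_{m+1}\le\tau^{1/3}\Phi,\qquad
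r|P_\kappa F|_m\le\Theta_\kappa.
\end{equation}
Then $|d_\kappa v|_m\lesssim\la r\ra^{-1}w_\kappa$.
\end{proposition}

\noindent{\em Proof of Proposition \ref{prop.divcurl}:}
Write $c=c_\kappa$ and $h=r\,d_\kappa v$. By \eqref{polar}, it suffices to show that
$|\Gamma h|\lesssim w_\kappa$ for each $\Gamma=\partial_t^i\partial_r^j\Omega^\beta$ of
order at most $m$.

Since $d_\kappa L=(\partial_t^2-c^2\Delta)d_\kappa$, we obtain from \eqref{d.polar}, with
$p=\pm1$, that
\[
(\partial_t^2-c^2\partial_r^2)h=r\,d_\kappa F+c^2\Delta_{S^2}(r^{-1}d_\kappa v)
=\partial_rG+H,
\]
where
\[
G=r\,n_\kappa F+c^2r^{-1}\Delta_{S^2}(n_\kappa v),\qquad
H=(\T_\kappa-n_\kappa)F+c^2r^{-2}\Delta_{S^2}(\T_\kappa+n_\kappa)v.
\]
By \eqref{divcurl.hyp},
\[
|G|_m\lesssim\Theta_\kappa,\qquad
|H|_m\lesssim\la r\ra^{-1}\tau^{-2/3}\bigl(w_0^2+w_1^2+w_2^2+\la r\ra^{-1}\bigr).
\]
Each $w_\mu^2$ is integrable in $r$, uniformly in $t$, so that
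$\int_r^\infty|H|_m\,d\rho\lesssim\la r\ra^{-1}\tau^{-2/3}$. For fixed $\omega$, we
conclude that
\[
(\partial_t^2-c^2\partial_r^2)\Gamma h=\partial_rV,\qquad
V=\Gamma G-\int_r^\infty\Gamma H\,d\rho,\qquad|V|\lesssim\Theta_\kappa.
\]
Similarly, \eqref{d.polar} gives $\partial_t\Gamma h=\partial_rV_0$ with
\[
V_0=\Gamma(r\,n_\kappa\partial_tv)-\int_r^\infty\Gamma(\T_\kappa-n_\kappa)\partial_tv\,d\rho,
\]
and $|\Gamma h|+|V_0|\lesssim\la r\ra^{-1}$ at $t=0$ because $[v]_{m+1}\le1$.

As $\Gamma h$ vanishes near $r=0$, d'Alembert's formula on the half line applies. It
integrates $\partial_rV_0(0,\cd)$ over $[|r-ct|,r+ct]$, and $\partial_rV(s,\cd)$ over
$[|r-c(t-s)|,r+c(t-s)]$. Only the values at the endpoints remain, and therefore
\begin{equation}\label{dalembert}
|\Gamma h(t,r\omega)|\lesssim\la r-ct\ra^{-1}
+\sum_\pm\int_0^t\Theta_\kappa\bigl(s,|r\pm c(t-s)|\bigr)\,ds.
\end{equation}

We claim that, with $\nu=16/15$,
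\begin{align}
\Theta_\kappa&\lesssim\tau^{-3/5}(\sigma_0^{-\nu}+\sigma_1^{-\nu}+\sigma_2^{-\nu}),
\label{incoming}\\
\Theta_\kappa&\lesssim w_\kappa(\sigma_0^{-\nu}+\sigma_{\kappa'}^{-\nu}).\label{outgoing}
\end{align}
Indeed, $\la r\ra^{-1}\tau^{-2/3}\le\tau^{-3/5}\sigma_0^{-\nu}$, while \eqref{weights}
gives
\[
\tau^{1/3}\la r\ra^{-1}w_\mu^2\lesssim\tau^{-2/3}(\sigma_0^{-6/5}+\sigma_\mu^{-6/5}),
\qquad\mu=1,2.
\]
These bounds prove \eqref{incoming}. Since $\tau^{-3/5}\lesssim w_\kappa$, they also prove
\eqref{outgoing} for every term of $\Theta_\kappa$ except
$\tau^{1/3}\la r\ra^{-1}w_{\kappa'}w_\kappa$. For that term, we use
$\tau\approx\max(\sigma_0,\sigma_{\kappa'})$ to get
\[
\tau^{1/3}\sigma_0^{-1}\sigma_{\kappa'}^{-3/5}\lesssim
\min(\sigma_0,\sigma_{\kappa'})^{-19/15}.
\]

In the $(s,\rho)$ plane, the paths in \eqref{dalembert} consist of at most two incoming
segments, on which $\rho+cs=ct\pm r\ge0$, and one outgoing segment, on which
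$\rho-cs=r-ct$. On an incoming segment, $\tau\gtrsim\la r-ct\ra$ and each $\rho-c_\mu s$
has the nonzero slope $-(c+c_\mu)$. There we use \eqref{incoming}. On the outgoing segment,
$w_\kappa$ equals $\la r-ct\ra^{-3/5}$, while $\rho$ and $\rho-c_{\kappa'}s$ have the
nonzero slopes $c$ and $c-c_{\kappa'}$. There we use \eqref{outgoing}. As $\nu>1$, each
segment contributes $O(\la r-ct\ra^{-3/5})$.\qed

\section{Interpolation estimates and null form estimates}

\subsection{A weighted interpolation estimate}
Call a positive function of $(t,r)$ slowly varying if it changes by at most a fixed factor
when $t$ and $r$ change by at most $2$. Products of powers of $\tau$, $\log\tau$,
$\sigma_\mu$, and $w$ have this property.

\begin{lemma}\label{lem.interp}
Let $j<m<n$, and let $a\le b$ be slowly varying. Suppose that $|h|_j\le a$ and
$|h|_n\le b$ on $S_T$, and that $|h|_n\le a$ at $t=0$. Then
\[
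|h|_m\lesssim a\,(b/a)^{\frac{m-j}{n-j}}\quad\text{on } S_T.
\]
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem.interp}:}
Fix $(t,x)\in S_T$, evaluate $a$ and $b$ there, and define $\ell\in(0,1]$ by
$\ell^{n-j}b=a$. We must show that $|h|_m(t,x)\lesssim\ell^{j-m}a$. If $T\le\ell$, Taylor's
formula in time, based at $t=0$, gives
$|h|_m\lesssim a+\ell^{n-m}b\le2\ell^{j-m}a$.

If $T>\ell$, choose an interval $I\subset[0,T]$ of length $\ell$ containing $t$. Near $x$,
use Cartesian coordinates if $r\le2$, and use $r$ together with a chart of $S^2$ if $r>2$.
By \eqref{polar}, $|h|_i$ is uniformly comparable to the sum of the coordinate derivatives
of order at most $i$. In these coordinates $\overline\D$ contains a cone $\mathcal C$ with
vertex $x$, fixed aperture, and height $\approx\ell$. The standard bound for intermediate
derivatives, rescaled to $I\times\mathcal C$, is
\[
\ell^i\sup|\partial^i\phi|\lesssim\sup|\phi|+\ell^{n-j}\sup|\partial^{n-j}\phi|,
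\qquad0\le i\le n-j,
\]
where $\partial^i$ stands for all coordinate derivatives of order $i$. If $\phi$ is a
derivative of $h$ of order at most $j$, the right side is $O(a)$. Taking $i\le m-j$ finishes
the proof.\qed

\subsection{Null form estimates}
The null condition says that each term of $P_\kappa Q$ contains either a wave of the other
family or an angular derivative.

\begin{lemma}\label{lem.null}
Assume \eqref{symmetry}, \eqref{null.1}, and \eqref{null.2}. For smooth $u$ and $r\ge1$,
\begin{align}
|\nabla u|_m&\lesssim|d_1u|_m+|d_2u|_m+r^{-1}|u|_{m+1},\label{gradient}\\
|P_\kappa Q|_m&\lesssim\bigl(|d_{\kappa'}u|_{m+1}+r^{-1}|u|_{m+2}\bigr)|\nabla u|_{m+1}.
\label{null.est}
\end{align}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem.null}:}
By \eqref{d.polar} with $p=0$, we have
$n_\mu\partial_ru=d_\mu u-r^{-1}\T_\mu u$ for $\mu=1,2$. Hence
\[
|P_\mu\partial_ru|_m\lesssim|d_\mu u|_m+r^{-1}|u|_{m+1}.
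\]
As $\nabla=\omega\partial_r+r^{-1}D$, this proves \eqref{gradient}. It also shows that
\begin{equation}\label{split}
\partial_lu=\omega_lP_\kappa\partial_ru+R_l,\qquad
|R_l|_{m+1}\lesssim|d_{\kappa'}u|_{m+1}+r^{-1}|u|_{m+2}.
\end{equation}
Both summands are also controlled in $|\cd|_{m+1}$ by $|\nabla u|_{m+1}$.

Write $Q=\partial_lq_l$ with $q^I_l=B^{IJK}_{lij}\partial_iu^J\partial_ju^K$, so that
\[
P_\kappa Q=\partial_r(P_\kappa\omega_lq_l)+r^{-1}P_\kappa D_lq_l.
\]
The last term contributes $O(r^{-1}|\nabla u|_{m+1}^2)$, which is acceptable. The trilinear
form $B^{IJK}_{lij}\omega_l\omega_i\omega_jX^IY^JW^K$ is symmetric by \eqref{symmetry}. By
\eqref{null.1} or \eqref{null.2} and polarization, it vanishes when $X,Y,W$ all lie in the
range of $P_\kappa$. Thus, when \eqref{split} is substituted into $P_\kappa\omega_lq_l$,
the term which is quadratic in $P_\kappa\partial_ru$ drops out. Every other term has a
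factor $R_i$, and \eqref{null.est} follows from the Leibniz rule.\qed

\section{Proof of global existence}

We now prove Theorem \ref{thm.main}. By Sobolev's inequality on $\D_2$ and, after
rescaling, on dyadic annuli, \eqref{data.1} implies
\[
\la x\ra^{|\alpha|}\bigl(|\nabla^\alpha f|+\la x\ra|\nabla^\alpha(\nabla f,g)|\bigr)
\lesssim\eps\la x\ra^{-3/2},\qquad|\alpha|\le100.
\]
This gives \eqref{data.2} with $\eps$ replaced by $C\eps$. We may therefore assume
\eqref{data.2}.

We use the following standard local theory, in which $\delta_0>0$ is a small constant. See
\cite{DH} and also \cite{KSS1}.\footnote{The domains in \cite{DH} are bounded. Finite
propagation speed reduces compactly supported data to that case.} Smooth, compactly
supported data which are compatible to infinite order and have $|\nabla f|<\delta_0$ give a
solution which belongs to $C_c^\infty(S_T)$ for all $T$ less than some $T_*>0$. If
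$T_*<\infty$, the solution continues beyond $T_*$ provided that $\sup|\nabla u|<\delta_0$
and that $\sum_{|\alpha|\le100}\|\partial^\alpha u'(t,\cd)\|_2$ stays bounded.

We also have uniqueness in cones: if $u$ and $\tilde u$ are smooth solutions whose data agree
for $r\le R$, and if $|\nabla u|\le\delta_0$, then $u=\tilde u$ for $r\le R-2c_1t$. Indeed,
$h=u-\tilde u$ solves the symmetric system
$(Lh)^I=\partial_l(B^{IJK}_{lmn}\partial_n(u+\tilde u)^K\partial_mh^J)$. By the energy
inequality on the cone, $h$ vanishes there for as long as $|\nabla\tilde u|\le2\delta_0$
there, and by continuity this condition never fails.

It is thus enough to construct global solutions with $|\nabla u|\lesssim\eps$ for compactly
supported data, with constants independent of the support. To see this, note that the data
$(1-\chi(x/R))(f,g)$, $R\ge2$, are compatible and satisfy \eqref{data.2} with $C\eps$ in
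place of $\eps$. By uniqueness in cones, on any compact set their solutions are independent
of $R$ once $R$ is large. The limit is a smooth global solution of \eqref{main}, and it is
unique for the same reason.

Assume from now on that the data have compact support, and let $T_*$ be maximal. By the
equation, $\partial_t^ju'$ is a polynomial without constant term in the $\nabla^\alpha u'$
with $|\alpha|\le j$. Hence \eqref{data.2} gives
\begin{equation}\label{initial}
[u]_{100}\lesssim\eps.
\end{equation}
For $T<T_*$, let
\begin{equation}\label{M}
M=M(T)=\sup_{S_T}\,\la r\ra\Bigl(\frac{|\nabla u|_{55}}{w}
+\frac{|d_1u|_{55}}{w_1}+\frac{|d_2u|_{55}}{w_2}\Bigr),\qquad\eta=\eps+M^2.
\end{equation}
We shall show that, if $\eps$ and $M$ are smaller than a fixed constant, then on $S_T$
\begin{enumerate}
\item[{\em (i.)}] $|u|_{51}\lesssim\eta\Psi$ and $|u|_{99}+E(t)\lesssim\eps(1+t)^{5/4}$;
\item[{\em (ii.)}] $|u|_{58}\lesssim\eta\tau^{-2/3}$ and, for $\kappa=1,2$,
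\[
|\nabla u|_{57}\lesssim(\eps+M)\tau^{1/6}\la r\ra^{-1}w,\qquad
|d_\kappa u|_{57}\lesssim(\eps+M)\tau^{1/6}\la r\ra^{-1}w_\kappa;
\]
\item[{\em (iii.)}] $M\le C_0(\eps+M^2)$, with $C_0$ independent of $T$.
\end{enumerate}

These statements imply the theorem. The function $M(T)$ is continuous, and by
\eqref{initial} we may enlarge $C_0$ so that $M(0)\le C_0\eps$. For small $\eps$,
{\em (iii.)} shows that $M(T)\le4C_0\eps$ implies $M(T)\le2C_0\eps$. The latter bound
therefore holds for all $T<T_*$. In particular $|\nabla u|\lesssim\eps$, and the energy bound
in {\em (i.)} then forces $T_*=\infty$.

\subsection{Proof of {\em (i.)}}
By \eqref{M} and \eqref{weights}, $|Q|_{54}\lesssim|\nabla u|_{55}^2\lesssim M^2\Phi$.
Proposition \ref{prop.ext} and \eqref{initial} give $|u|_{51}\lesssim\eta\Psi$. Using this
bound for $r\le c_2t/2$ and \eqref{M} for $r>c_2t/2$, we get
\[
|\nabla u|_{50}\lesssim(\eps+M)(1+t)^{-1}.
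\]
Thus Proposition \ref{prop.energy} applies, and it gives the second bound.

\subsection{Proof of {\em (ii.)}}
We apply Lemma \ref{lem.interp}, whose hypothesis at $t=0$ follows in each case from
\eqref{initial}. First take $h=u$ and
\[
(j,m,n)=(51,58,99),\qquad a=C\eta\tau^{-1}\log\tau,\qquad b=C\eta\tau^{5/4}.
\]
Since $\frac94\cdot\frac7{48}<\frac13$, we obtain $|u|_{58}\lesssim\eta\tau^{-2/3}$. Next take
$h=d_\kappa u$ and
\[
(j,m,n)=(55,57,98),\qquad a=C(\eps+M)\la r\ra^{-1}w_\kappa,\qquad b=C(\eps+M)\tau^{5/4}.
\]
Here $b/a\lesssim\tau^3$ and $3\cdot\frac2{43}<\frac16$, which gives the bound for
$d_\kappa u$. The same choice, with $w$ in place of $w_\kappa$, gives the bound for
$\nabla u$.

\subsection{Proof of {\em (iii.)}}
We check that $v=\chi u$ satisfies \eqref{divcurl.hyp} with $m=55$, up to a factor $C\eta$.
The first two conditions follow from \eqref{initial} and {\em (ii.)}. For the other two,
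write $Lv=\chi Q+[L,\chi]u$. The commutator is supported in $\{1\le r\le2\}$, where
\[
|[L,\chi]u|_{56}\lesssim\eta\tau^{-2/3}\lesssim\eta\min(\tau^{1/3}\Phi,\Theta_\kappa).
\]
Next, note that $(\eps+M)^2\lesssim\eta\le\eps+M$. By {\em (ii.)} and \eqref{weights},
\[
|Q|_{56}\lesssim|\nabla u|_{57}^2\lesssim\eta\tau^{1/3}\Phi,
\]
and, for $r\ge1$, \eqref{null.est} gives
\[
r|P_\kappa Q|_{55}\lesssim
\eta\bigl(\tau^{1/6}w_{\kappa'}+\tau^{-2/3}\bigr)\tau^{1/6}\la r\ra^{-1}w
\lesssim\eta\Theta_\kappa.
\]

Proposition \ref{prop.divcurl} now yields
$|d_\kappa u|_{55}\lesssim\eta\la r\ra^{-1}w_\kappa$ for $r\ge2$ and $\kappa=1,2$. In the
same region, \eqref{gradient} and {\em (ii.)} give
$|\nabla u|_{55}\lesssim\eta\la r\ra^{-1}w$. For $r\le2$, all three bounds follow from
$|u|_{56}\lesssim\eta\tau^{-2/3}\lesssim\eta w_\kappa$. Thus $M\lesssim\eta$, and Theorem
\ref{thm.main} is proved.\qed

\appendix
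\section{The role of isotropy}

We show here that Theorem \ref{thm.main} is false if \eqref{null.2} is omitted. The argument
adapts the plane wave moments of \cite{Si85}.

Take $c_1=2$, $c_2=1$, and $B^{IJK}_{lmn}=e_{lI}e_{mJ}e_{nK}$, where $e_{12}=-e_{21}=1$ and
the other entries of $e$ vanish. Then \eqref{symmetry} and \eqref{null.1} hold. Let $f=0$ and
$g=(0,-g_0,0)$, where $g_0\ge0$ is smooth, not identically zero, and supported in
$\{x_1>1,\ r<3\}$. These data are compatible and may be arbitrarily small. Suppose that $u$ is
a smooth global solution. Then $\zeta=\partial_1u^2-\partial_2u^1$ solves
\[
(\partial_t^2-\Delta)\zeta=(\partial_1^2+\partial_2^2)(\zeta^2).
\]
The right side vanishes wherever $\zeta$ and $\zeta'$ do. For such equations, a $C^2$ solution
with zero data on the base of a backward light cone vanishes in that cone \cite{J81}. Hence
$\zeta=0$ for $r\ge t+3$.

The function $\phi=(x_1-t-1)_+^3$ solves the wave equation and vanishes near $\K$. Set
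\[
X=\int\zeta\phi\,dx,\qquad Y=\int\zeta\,\partial_1\phi\,dx,\qquad
W=\int(\phi\,\partial_t\zeta-\zeta\,\partial_t\phi)\,dx=\dot X+2Y.
\]
Then $W(0)=\int g_0\,\partial_1\phi\,dx>0$ and $\dot W=\int\zeta^2\partial_1^2\phi\,dx\ge0$.
The set $\{x_1>t+1,\ r<t+3\}$ has volume $O(1+t)$, and
$\phi^2+(\partial_1\phi)^2\lesssim\partial_1^2\phi$ on it. The Schwarz inequality therefore
gives $X^2+Y^2\lesssim(1+t)\dot W$. Integrating $W=\dot X+2Y$ against a bump function adapted
to $[t,t+\ell]$, with $0<\ell\le1$, gives
$\ell^3W(t)^2\lesssim\int_t^{t+\ell}(X^2+Y^2)\,ds$. Thus, for some $c>0$,
\begin{equation}\label{blowup}
W(t+\ell)\ge W(t)\Bigl(1+\frac{c\,\ell^3W(t)}{1+t}\Bigr).
\end{equation}

Taking $\ell=1$, we see first that $W(j)\to\infty$, since the harmonic series diverges. Then
$W(j+1)\ge(1+\frac3{1+j})W(j)$ for large $j$, and so $W(j)/j\to\infty$. Choose $t_0$ with
$cW(t_0)\ge125(2+t_0)$, and put $t_{i+1}=t_i+2^{-i/3}/5$. Then $t_i<t_0+1$ for all $i$, while
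\eqref{blowup} gives $W(t_i)\ge2^iW(t_0)$ by induction. This contradicts the continuity of $W$.

\end{document}
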